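\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}

\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\head}{\operatorname{head}}
\newcommand{\tail}{\operatorname{tail}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\early}{\mathrm{early}}
\newcommand{\late}{\mathrm{late}}

\title{Scheduling with Mandatory Breaks and Workload Limits:\\ A Tight $3/2$-Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jobs with fixed time intervals are to be assigned to as few machines as possible. The jobs of a machine may not
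overlap, they must leave room for an uninterrupted break, and their total workload may not exceed a given limit.
Without the limit, Ghildiyal and Muralidhara recently showed how to get within one machine of the optimum. With it,
the problem contains two classical ones: fixed job scheduling with working-time constraints, for which no ratio
below $2$ was known, and bin packing with interval conflicts, for which the best known ratio was $7/3$. We give a
deterministic polynomial-time $3/2$-approximation algorithm. This ratio is optimal for all three problems unless
$\mathrm{P}=\mathrm{NP}$. The algorithm also uses at most $1.41\,\OPT+2$ machines. If the limit may be exceeded by a
factor $1+\varepsilon$, we find a schedule on $(1+\varepsilon)\OPT$ machines, with all breaks at full length.
Without such overtime, we show that there is no asymptotic approximation scheme unless $\mathrm{P}=\mathrm{NP}$.
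\end{abstract}

\section{Introduction}\label{sec:intro}

Fixed-interval scheduling asks for the smallest number of machines that can process a set of jobs whose start and
end times are given. In its basic form, it is solved by a greedy algorithm~\cite{GLL79}. When the machines are
drivers or crew members, however, labor rules restrict what one machine can do. Two rules are basic: a worker must
get a long enough rest, and a worker must not work too much in total.

Ghildiyal and Muralidhara~\cite{GM26} settled the approximability of the problem under the first rule. A mandatory
break makes machine minimization NP-hard, but $\OPT+1$ machines can be achieved in polynomial time. The second rule
was studied by Fischetti, Martello, and Toth~\cite{FMT89,FMT92} more than thirty years ago, and its approximability
has remained open. This paper determines the best possible approximation ratio under the second rule, and shows that
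the same ratio can be achieved when both rules are imposed together.

\paragraph*{Problem definition.}
An instance consists of
\begin{itemize}
\item integers $y\ge x\ge0$, where $[0,y]$ is the \emph{horizon} and $x$ is the \emph{break length},
\item a rational \emph{limit} $W>0$, and
\item $n$ jobs, where job $j$ has an interval $[l_j,r_j]$ with integers $0\le l_j<r_j\le y$ and a rational
\emph{workload} $w_j\ge0$.
\end{itemize}
All numbers are encoded in binary. Two intervals \emph{conflict} if their interiors meet. A schedule assigns each
job to a machine. It is \emph{feasible} if, on each machine, no two jobs conflict, some interval
$[b,b+x]\subseteq[0,y]$ conflicts with no job, and the workloads sum to at most $W$. We write $\OPT$ for the least
number of machines in a feasible schedule. A feasible schedule exists exactly when each job is feasible on a machine
of its own. This is easy to test, and we assume it throughout.

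Several known problems are special cases. For $W\ge\sum_jw_j$ we obtain the problem of~\cite{GM26}. For $x=0$ we
obtain \emph{bin packing with interval conflicts}. If in addition $w_j=r_j-l_j$, this is the \emph{working-time
problem} of~\cite{FMT89}. If instead all workloads are equal, it is \emph{mutual exclusion scheduling} on interval
graphs.

\paragraph*{Our results.}
We first show that the additive guarantee of~\cite{GM26} does not survive a workload limit. Part~(i) below is the
familiar lower bound for bin packing. Part~(ii) shows that a constant factor is lost even when $\OPT$ is large.

\begin{theorem}\label{thm:hard}
There is a constant $\gamma>0$ such that the following holds for every fixed $x\ge0$, unless
$\mathrm{P}=\mathrm{NP}$.
\begin{enumerate}[(i)]
\item No polynomial-time algorithm has a ratio below $3/2$, even if $w_j=r_j-l_j$ for all $j$.
\item No polynomial-time algorithm guarantees $(1+\gamma)\OPT+O(1)$ machines.
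\end{enumerate}
\end{theorem}

Both obstacles disappear if a small amount of overtime is allowed.

\begin{theorem}\label{thm:overtime}
For every fixed $\varepsilon>0$, a deterministic polynomial-time algorithm computes a schedule on at most
$(1+\varepsilon)\OPT$ machines that is feasible for the limit $(1+\varepsilon)W$. If all workloads are equal, the
schedule can be made feasible for the limit $W$.
\end{theorem}

In particular, mutual exclusion scheduling on interval graphs has a polynomial-time approximation scheme, even when
the number of jobs allowed per machine is part of the input. Our main result needs no overtime and allows arbitrary
workloads. Note that $1+\ln\frac32<1.406$.

\begin{theorem}\label{thm:main}
For every fixed $\varepsilon>0$, a deterministic polynomial-time algorithm computes a feasible schedule on at most
\[
\min\Bigl\{\tfrac32\OPT,\ \bigl(1+\ln\tfrac32+\varepsilon\bigr)\OPT+2\Bigr\}
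\]
machines.
\end{theorem}

The instances in Theorem~\ref{thm:hard}(i) with $x=0$ belong to both classical special cases, so the bounds match
for these as well.

\begin{corollary}\label{cor:tight}
Unless $\mathrm{P}=\mathrm{NP}$, the best ratio achievable in polynomial time is exactly $3/2$ for the working-time
problem, for bin packing with interval conflicts, and for either problem with a mandatory break added.
\end{corollary}

\subsection{Related work}\label{sec:related}

Interval scheduling is surveyed in~\cite{KLPS07}. Fischetti, Martello, and Toth proved the working-time problem
NP-hard~\cite{FMT89} and gave constant-factor algorithms for it~\cite{FMT92}. To our knowledge, no ratio below $2$
has been obtained before. The boundary case $W=y-1$ is solvable in polynomial time~\cite{GM26}. We take three things
from~\cite{GM26}: its variable gadget, its division of jobs into early and late ones, and its rounding step based on
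total unimodularity.

For bin packing with interval conflicts, Jansen and \"Ohring~\cite{JO97} achieved the ratio $5/2$, and Epstein and
Levin~\cite{EL08} improved it to $7/3$. Doron-Arad and Shachnai~\cite{DS23} later improved the ratios for perfect,
split, and bipartite conflict graphs. Their ratio for perfect graphs is $2.445$, which leaves $7/3$ as the best
bound for interval graphs. Asymptotic approximation schemes are known when the conflict graph has bounded
degeneracy~\cite{Jansen99} or is a disjoint union of cliques~\cite{DKS21}. By Theorem~\ref{thm:hard}(ii), the latter
result does not extend to all interval graphs. Mutual exclusion scheduling on interval graphs is NP-hard already
with four jobs per machine~\cite{BJ95}.

Our main algorithm follows the round-and-approximate method of Bansal, Caprara, and Sviridenko~\cite{BCS09}, which
samples from the configuration linear program and packs the remaining items by other means. The constant
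$1+\ln\frac32$ arises in the same way as in the work of Bansal, Eli\'a\v{s}, and Khan~\cite{BEK16} on
two-dimensional vector packing; see also~\cite{KMS23}. Interval conflicts add a difficulty, because they impose one
constraint for each point in time. A union bound over these constraints requires $\OPT$ to be at least logarithmic
in $n$, a condition that also appears in Kumar's algorithm for circular-arc coloring~\cite{Kumar01}. An absolute
ratio calls for error terms that do not depend on $n$.

\subsection{Technical overview}\label{sec:overview}

\paragraph*{Hardness.}
The reduction of~\cite{GM26} matches jobs to each other by a counting argument that assumes no machine is spare. We
enforce the same matching on each machine separately. Jobs that leave more time free get a larger workload, so a
mismatch causes either a conflict or an overload. A similar trade-off between time and size is used in~\cite{KKW22}.

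\paragraph*{Few machines.}
If $\OPT$ is constant, dynamic programming finds a schedule on $\OPT$ machines with tiny overloads. A moving-knife
procedure in the style of Dubins and Spanier~\cite{DS61} then removes a few jobs from each overloaded machine, in
such a way that two extra machines can take all of them. One extra machine is enough if $\OPT\le3$.

\paragraph*{Overtime.}
We give each machine a counter with a constant number of values. A job advances the counter by its workload, rounded
up or down at random without bias. A fractional schedule then prescribes, for each job, a distribution over the
counter values of the machine that should take it. We round these distributions to labels and sweep through time,
handing each job to any idle machine whose counter matches its label. The rounding of a workload is decided only
\emph{after} the job has received its machine. This keeps the counters close to the true workloads, no matter how
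the machines were chosen.

\paragraph*{The $3/2$-approximation.}
The overtime algorithm handles those machines of a fractional schedule that are not almost full. We split each of
the others into a \emph{head} with a constant number of jobs and a \emph{tail}. The heads are sampled. Since they
are small, the sample behaves as expected at all points in time simultaneously. The tails are not sampled. They are
rebuilt by the overtime algorithm, at the scale of the room left by the heads, and are then attached to the sampled
heads. The jobs that are still missing are covered by machines that have room to spare or carry only two jobs.

\section{Preliminaries}\label{sec:prelim}

Outside Section~\ref{sec:hardness} we scale the workloads so that $W=1$, and we assume $x\ge1$. If $x=0$, replacing
$x$ by $1$ and $y$ by $y+1$ gives an equivalent instance. We write $w(X)$ for the total workload of a set $X$ of
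jobs, and $u^+=\max(u,0)$.

For an integer $0\le t<y$, \emph{slot} $t$ is the interval $[t,t+1]$. Job $j$ \emph{occupies} slot $t$ if
$l_j\le t<r_j$. The \emph{depth} of a set of jobs is the largest number of them that occupy one slot. There may be
exponentially many slots, but our algorithms only inspect those at which a job or a break begins or ends.

A \emph{track} is a set of pairwise non-conflicting jobs together with a break that conflicts with none of them. Its
jobs are \emph{early} or \emph{late} according to whether they precede or follow the break. A \emph{duty} is a track
of workload at most $1$. Removing jobs from a duty gives a duty, so it suffices to cover the jobs by few duties. A
break can be moved left until it starts at $0$ or at some $r_j$, so $n+1$ candidate breaks suffice. Jobs with
$r_j\le y-x$ are all compatible with the break $[y-x,y]$, and jobs with $l_j\ge x$ are all compatible with the break
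$[0,x]$. Every job is of at least one of these two kinds.

\begin{observation}\label{obs:crude}
A track of workload $T$ can be split into at most $2T+1$ duties. A set of jobs of depth $D$ and workload $T$ can be
covered by at most $2D+2T$ duties.
\end{observation}

\begin{proof}
Scan the track, and open a new duty whenever the next job does not fit. Any two consecutive duties have total
workload above $1$, which gives the first claim. For the second, divide the jobs into the two kinds above, partition
each kind greedily into at most $D$ tracks, and apply the first claim.
\end{proof}

A \emph{fractional schedule} $z$ is a finite family of duties $C$, possibly with repetitions, with weights
$0<z_C\le1$. Its \emph{size} is $\sum_Cz_C$. It is \emph{exact} if $\sum_{C\ni j}z_C=1$ for every job $j$. If all
these sums are at least $1$, we can make $z$ exact by removing jobs from duties. This requires splitting at most one
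duty per job into two copies.

\begin{lemma}\label{lem:lp}
For every fixed $\varepsilon>0$, an exact fractional schedule of size at most $(1+\varepsilon)\OPT$ can be computed
in polynomial time.
\end{lemma}

\begin{proof}
The linear relaxation of a set covering problem has a polynomial-time approximation scheme whenever its dual
separation problem has one (see~\cite{BCS09}). Here the separation problem is to find a duty of maximum total
profit, given nonnegative profits on the jobs. Round the profits down to multiples of $\varepsilon/n$ times the
largest one. For each candidate break, compute from left to right the least workload of a track with a given last
job and a given rounded profit. This finds a duty with at least $1-\varepsilon$ times the maximum profit.
\end{proof}

\section{Hardness of approximation}\label{sec:hardness}

This section proves Theorem~\ref{thm:hard}. It suffices to treat $x=0$, since for larger $x$ we can append $x$ empty
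slots to the horizon.

For part~(i), take an instance of \textsc{Partition} with sum $2W$ and no number above $W$. Create one job per
number, with that number as its length and workload, and place the jobs one after another. Two machines suffice
exactly when the numbers can be split evenly. An algorithm with ratio below $3/2$ would decide this.

\subsection{The reduction}

For part~(ii) we use the following result of Feige~\cite{Feige98}. Consider formulas with $N$ clauses of three
literals each, in which every variable occurs five times. For some $\gamma_0>0$, it is NP-hard to distinguish
satisfiable formulas from those for which every assignment violates at least $\gamma_0N$ clauses.

As in~\cite{GM26}, replace the occurrences of each variable by separate copies, and join the copies by a cycle of
implications. The new formula $\varphi$ has $p=3N$ variables. Each occurs twice with one sign, called its repeated
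sign, and once with the other. Satisfiability is preserved. An assignment that violates $u$ clauses of $\varphi$
gives an assignment that violates at most $5u$ original clauses, by taking the value of the first copy of each
variable. In the negative case, every assignment therefore violates at least $\gamma_0N/5$ clauses of $\varphi$.

Number the variables $i=0,\dots,p-1$ and the clauses $c=0,\dots,q-1$. Set $y=p+q+1$ and $W=10(p+q)+5$. There are
three families of $k=3p$ jobs each.
\begin{itemize}
\item\textbf{Variable jobs.} For each variable $i$ and each $e\in\{1,3,4\}$, there is a job $[0,i+1]$ of workload
$10(p-i)+e$.
\item\textbf{Literal jobs.} For each occurrence of a variable $i$ in a clause $c$, there is a job $[i+1,p+1+c]$ of
workload $10i+10(q-c)+5-s$. The two occurrences of the repeated sign have $s=3$ and $s=5$. The third has $s=4$.
\item\textbf{Clause jobs.} For each literal of a clause $c$, there is a job $[p+1+c,y]$ of workload $10c+f$. One job
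of each clause, its \emph{filter}, has $f=2$. The others have $f=0$.
\end{itemize}
The values of $e$ and $s$ are the offsets in the variable gadget of~\cite{GM26}.

\subsection{Correctness}

The jobs of each family share a slot, so a machine has at most one job from each family. Call it \emph{full} if it
has three jobs. Consider a job of variable $i'$, a literal job of variable $i$ and clause $c$, and a job of clause
$c'$. They are pairwise non-conflicting exactly when $i'\le i$ and $c\le c'$. Their workloads sum to
\[
W+10(i-i')+10(c'-c)+e+f-s .
\]
Since $e+f-s\ge-4$, they fit on one machine exactly when
\begin{equation}\label{eq:full}
i'=i,\qquad c'=c,\qquad s-e\ge f .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:hard}(ii)]
Suppose that $\varphi$ has a satisfying assignment. If the repeated sign of a variable is true, pair its literal and
variable jobs as $(s,e)=(3,1),(5,3),(4,4)$. Otherwise use $(4,1),(3,3),(5,4)$. All pairs have $s-e\ge0$, and the
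pairs of true literals have $s-e\ge2$. In each clause, add the filter to the pair of a true literal and the other
clause jobs to the remaining pairs. By~\eqref{eq:full}, $k$ machines suffice.

Conversely, take a feasible schedule on $k+h$ machines. There are $3k$ jobs, so at most $3h$ machines are not full,
and these carry at most $6h$ jobs. Call a variable \emph{intact} if its three literal jobs are on full machines.
By~\eqref{eq:full}, they are then paired with its three variable jobs. Make the repeated sign of an intact variable
false if $s=4$ is paired with $e=1$, and true otherwise. In the first case the other two pairs must be $(3,3)$ and
$(5,4)$. In both cases, every literal of the variable with $s-e\ge2$ is true. Set the other variables arbitrarily.

A clause is thus satisfied if its variables are intact and its filter is on a full machine. Each job on a machine
that is not full spoils this condition for at most three clauses. So at most $18h$ clauses are violated. In the
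negative case this gives $h\ge\gamma_0N/90=\gamma_0k/810$. Formulas of bounded size can be decided directly, so any
positive $\gamma<\gamma_0/810$ proves the claim.
\end{proof}

\section{An algorithm for a bounded number of machines}\label{sec:few}

Small values of $\OPT$ are covered by the following lemma. Since $\OPT$ is not known, our algorithms apply it for
every $k$ up to a constant threshold and keep the best valid output.

\begin{lemma}[Few machines]\label{lem:few}
Fix $k$. Given $\varepsilon>0$ and an instance with $\OPT=k$, we can compute in time polynomial in the input size
and $1/\varepsilon$
\begin{enumerate}[(i)]
\item $k$ tracks of workload at most $1+\varepsilon$ that cover all jobs, and
\item a feasible schedule on at most $\min\{k+2,\lfloor3k/2\rfloor\}$ machines.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an optimal schedule. By enumeration, we may assume that we know the break of each machine $i$ and the set $G_i$
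of its $6k$ heaviest jobs, or of all its jobs if it has fewer. Let $c_i=1-w(G_i)$ and
$N=\max\{4k+1,\lceil1/\varepsilon\rceil\}$. Call a job \emph{light} if $w_j\le1/(2k)$. On machine $i$, job $j$ has
\emph{rounded workload} $\bar w_{ij}=\lfloor Nnw_j/c_i\rfloor$. Its \emph{value} is $\min\{n,\bar w_{ij}\}$ if it is
light, and $0$ otherwise. If $c_i=0$, we set $\bar w_{ij}=0$ and allow only jobs of workload zero to join $G_i$.

Consider the partitions of the jobs into $k$ tracks in which track $i$ has the guessed break and contains $G_i$. The
\emph{rounded load} of track $i$ is the sum of $\bar w_{ij}$ over its jobs outside $G_i$. We require it to be at
most $Nn$, as it is in the optimal schedule. The \emph{profile} of a partition lists three integers for each track:
its rounded load, the value of its early jobs, and the value of its late jobs. There are polynomially many profiles.

For each attainable profile and each index $i^*$, dynamic programming finds a partition with this profile that
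minimizes the true workload of track $i^*$. It adds the jobs outside $\bigcup_iG_i$ in order of left endpoint. A
state consists of the profile so far and the last job added to each track. We try all profiles and all $i^*$, and
analyze the partition found for the profile of the optimal schedule.

In this partition, track $i^*$ has workload at most $1$. Rounding hides a workload of at most $c_i/N$ on track $i$,
so its workload is at most $1+c_i/N$. This proves~(i). Call a track \emph{critical} if its rounded load exceeds
$(N-1)n$. A track that is not critical is a duty. A critical track becomes a duty when jobs of total value at least
$n$ are removed, because these have workload at least $c_i/N$.

A critical track has total value at least $4kn$. This depends only on the profile, so we check it in the optimal
schedule. There the track has jobs outside $G_i$, all of them are light, and at least $4k$ jobs of $G_i$ are light.
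If some job outside $G_i$ has value $n$, then so do these $4k$ jobs. Otherwise the values of the jobs outside $G_i$
sum to the rounded load, which exceeds $4kn$. We can therefore choose for each critical track, using only the
profile, a \emph{side} (early or late) whose jobs have value at least $2kn$.

We claim that one extra duty repairs all critical tracks with the same side. Consider only their light jobs on that
side, and start with $t=0$. For each track not yet repaired, list its jobs that start at or after $t$
chronologically, and take the shortest prefix of value at least $n$. Its value is less than $2n$. Choose the prefix
that ends first, move it to the extra duty, and set $t$ to its end. Any job that another track loses from its list
belongs to that track's own prefix. So each track loses value less than $2n$ in each of at most $k-1$ rounds, and
the required prefixes always exist.

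The moved jobs do not conflict. They are all early or all late, so they admit a common break. In each moved prefix,
the last job is light and the others have total rounded workload less than $n$. Its true workload is thus at most
$1/(2k)+2/N\le1/k$. This proves the claim, and with it the bound $k+2$.

For $k\ge4$ we have $k+2\le\lfloor3k/2\rfloor$. For $k\in\{2,3\}$, some choice of $i^*$ leaves all other critical
tracks with the same side. Track $i^*$ needs no repair, so $k+1=\lfloor3k/2\rfloor$ machines suffice. For $k=1$
there is nothing to repair.
\end{proof}

\section{An approximation scheme with overtime}\label{sec:overtime}

This section proves Theorem~\ref{thm:overtime} and provides the two rounding tools for Theorem~\ref{thm:main}. Fix
$\varepsilon\in(0,1]$ and let $U=\lceil144/\varepsilon^4\rceil$. Constants hidden in $O(\cdot)$ may depend on
$\varepsilon$, but never on the instance.

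\subsection{From labels to tracks}\label{sec:labels}

A \emph{state} is a pair $\sigma=(p,\beta)$ with a \emph{counter} $p\in\{0,\dots,U\}$ and
$\beta\in\{\early,\late\}$. For each job $j$, let $\xi_j$ be an independent random variable with values in
$\{\lfloor Uw_j\rfloor,\lceil Uw_j\rceil\}$ and mean $Uw_j$. Writing $\pi_j(i)=\Pr[\xi_j=i]$, we have
\begin{equation}\label{eq:var}
\Var\xi_j\le Uw_j,\qquad\sum_{i=1}^U\pi_j(i)\le Uw_j .
\end{equation}
The \emph{run} of a duty starts in state $(0,\early)$. When one of its jobs $j$ ends, the counter changes from $p$
to $\min\{U,p+\xi_j\}$. When its break ends, $\beta$ changes to $\late$. The \emph{plan} of a fractional schedule
$z$ is the vector $a$ with entries
\[
a_{j\sigma}=\sum_{C\ni j}z_C\Pr[\text{the run of $C$ is in state $\sigma$ during job $j$}].
\]
It can be computed in polynomial time, and $\sum_\sigma a_{j\sigma}=\sum_{C\ni j}z_C$.

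For any vector $a$ indexed by jobs and states, and for integers $0\le t\le y$ and $1\le i\le U$, define
\begin{equation}\label{eq:stats}
d_\sigma(a,t)=\sum_{j:\,l_j\le t<r_j}a_{j\sigma},\qquad
f_{\sigma,i}(a,t)=\sum_{j:\,r_j\le t}\pi_j(i)\,a_{j\sigma}.
\end{equation}
For a plan, the first quantity is the expected weight of the runs that work in state $\sigma$ during slot $t$. The
second is the expected weighted number of increments $i$ applied to state $\sigma$ up to time $t$, because $\xi_j$
is independent of the state during job $j$. We say that a nonnegative vector $a'$ is \emph{$\Delta$-close} to $a$ if
it vanishes wherever $a$ does and changes each quantity in~\eqref{eq:stats} by at most $\Delta$.

\begin{lemma}[Realizing a plan]\label{lem:realize}
Let $z$ be a fractional schedule of size $M$, not necessarily exact, and let $a'$ be an integral vector that is
$\Delta$-close to its plan $a$. In time polynomial in the input size and $\Delta$, we can compute at most
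\[
(1+\varepsilon)M+O(\Delta+\sqrt M+1)
\]
tracks of workload at most $1+\varepsilon$ whose jobs are exactly those with $\sum_\sigma a'_{j\sigma}\ge1$.
\end{lemma}

\begin{proof}
Write $\Delta'=\Delta+\sqrt M+1$, and let $V=2U\sum_{j,\sigma}w_ja'_{j\sigma}$. Since
$\sum_{\sigma,i}i\,f_{\sigma,i}(a,y)=U\sum_Cz_Cw(C)\le UM$, we have
\[
V=2\sum_{\sigma,i}i\,f_{\sigma,i}(a',y)\le2UM+O(\Delta).
\]

\emph{The sweep.} Create $a'_{j\sigma}$ copies of job $j$ with label $\sigma$. Let $B_p(t)$ be the expected weight
of the runs that begin their break by time $t$ and have counter $p$ during it, with $B_p(t)=0$ for $t<0$. For each
$p$, create breaks with label $p$ so that exactly $\lfloor B_p(t)\rfloor$ of them begin by time $t$. Start with
$\lceil M\rceil$ machines in state $(0,\early)$ and $R$ further machines in every state, where
\[
R=\bigl\lceil2(U+1)U(\Delta+\sqrt V)+\Delta+1\bigr\rceil=O(\Delta').
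\]
Sweep from left to right, treating endings before beginnings at equal times. A job copy with label $\sigma$ is given
to any idle machine in state $\sigma$. When the copy ends, we choose a possible value of $\xi_j$ as its
\emph{increment} and update the counter as in a run. A break with label $p$ is given to any idle machine in state
$(p,\early)$. This machine becomes idle in state $(p,\late)$ when the break ends.

\emph{Choosing the increments.} Consider the copies that have ended so far. Let $T_h$ be their total workload on
machine $h$, and let $X_h$ be the sum of their increments on that machine. For $i\ge1$, let $\hat f_{\sigma,i}$
count those with label $\sigma$ and increment $i$, and let $\bar f_{\sigma,i}$ be the sum of $\pi_j(i)$ over those
with label $\sigma$. We choose each increment to minimize
\[
\Phi=\sum_h(X_h-UT_h)^2+\sum_{\sigma,i}(\hat f_{\sigma,i}-\bar f_{\sigma,i})^2 .
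\]
If the increment of a copy of $j$ were drawn at random like $\xi_j$, each expression in parentheses would change by
a random amount of mean zero. By~\eqref{eq:var}, the variances of these changes sum to at most $2Uw_j$. Our choice
therefore increases $\Phi$ by at most $2Uw_j$, and $\Phi\le V$ throughout. In particular, once the endings at time
$t$ have been treated,
\begin{equation}\label{eq:counts}
|\hat f_{\sigma,i}-f_{\sigma,i}(a,t)|\le\Delta+\sqrt V .
\end{equation}

\emph{The sweep never runs out of machines.} Suppose that it has reached time $t$ and treated the endings there.
Take the number of idle machines in state $\sigma=(p,\beta)$ and subtract the number requested at time $t$. The
result is
\[
(\text{initial number in state }\sigma)+\sum_{\tau,i}\kappa_{\tau,i}\,\hat f_{\tau,i}-d_\sigma(a',t)+
\begin{cases}-\lfloor B_p(t)\rfloor&\text{if }\beta=\early,\\
\phantom{-}\lfloor B_p(t-x)\rfloor&\text{if }\beta=\late.\end{cases}
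\]
Here $\kappa_{\tau,i}$ is $1$ if increment $i$ takes $\tau\ne\sigma$ to $\sigma$, it is $-1$ if it takes
$\tau=\sigma$ to another state, and it is $0$ otherwise. The same count applies to the runs of $z$, which start with
total weight $M$ in state $(0,\early)$. For them we use $f_{\tau,i}(a,t)$, $d_\sigma(a,t)$, and $B_p$ without
rounding. The result is the expected weight of the runs that are idle in state $\sigma$ during slot $t$, so it is
nonnegative. By~\eqref{eq:counts} and closeness, the terms after the first differ by at most $R$ in total between
the two counts. Our first term is larger by at least $R$. Hence all requests at time $t$ can be served.

Every machine carries a track. This is clear if it received a break. Otherwise its labels are all early or all
late. Since $a'$ vanishes wherever $a$ does, its jobs then all satisfy $r_j\le y-x$ or all satisfy $l_j\ge x$.

\emph{Workloads.} At the end of the sweep,
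\[
U\sum_h(T_h-1)^+\le\sum_h|X_h-UT_h|+\sum_h(X_h-U)^+ .
\]
There are $M+O(\Delta')$ machines. By the Cauchy--Schwarz inequality and $\Phi\le V$, the first sum on the right is
at most $\sqrt{2U}\,M+O(\Delta')$. The second is at most the total amount lost by capping counters at $U$, which
by~\eqref{eq:counts} is
\[
\sum_{p,\beta,i}(p+i-U)^+\hat f_{(p,\beta),i}
=\sum_Cz_C\,\E\Bigl[\Bigl(\sum_{j\in C}\xi_j-U\Bigr)^{\!+}\Bigr]+O(\Delta')\le\sqrt U\,M+O(\Delta').
\]
The last step uses that $\sum_{j\in C}\xi_j$ has mean at most $U$ and variance at most $U$. Consequently,
\[
\sum_h(T_h-1)^+\le\frac{3M}{\sqrt U}+O(\Delta')\le\frac{\varepsilon^2M}{4}+O(\Delta').
\]
Finally, split every track with $T_h>1+\varepsilon$ by Observation~\ref{obs:crude}. This adds at most
$2T_h\le4(T_h-1)/\varepsilon$ tracks for each of them, and at most $\varepsilon M+O(\Delta')$ tracks in total.
\end{proof}

\subsection{Rounding the labels}\label{sec:round-labels}

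We next find an integral vector close to a given one, with an error that does not depend on $n$. The proof removes
one binary digit at a time, following Lov\'asz, Spencer, and Vesztergombi~\cite{LSV86}.

\begin{lemma}[Label rounding]\label{lem:round}
Let $\Lambda$ be a set of labels, and let $a=(a_{j\lambda})$ be a nonnegative rational vector indexed by jobs and
labels. For $e=1,\dots,\ell$, let $g_e(j,\lambda)\in[0,1]$ be rational numbers with
$\sum_{e,j,\lambda}g_e(j,\lambda)a_{j\lambda}\le S$. In polynomial time we can compute a nonnegative integral vector
$a'$ such that
\begin{enumerate}[(i)]
\item $a'$ vanishes wherever $a$ does, and $\sum_\lambda a'_{j\lambda}\ge\lfloor\sum_\lambda a_{j\lambda}\rfloor$
for all $j$;
\item for all $t$, $\lambda$, and $e$, replacing $a$ by $a'$ changes each of the sums
\[
\sum_{j:\,l_j\le t<r_j}a_{j\lambda}\qquad\text{and}\qquad\sum_{j:\,r_j\le t}\ \sum_{\mu\in\Lambda}g_e(j,\mu)\,a_{j\mu}
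\]
by $O(S^{2/3}+1)$, where the hidden constant depends only on $|\Lambda|$ and $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every set of jobs can be given signs $\pm1$ so that the signs of the jobs occupying any slot sum to $-1$, $0$, or
$1$. Indeed, the incidence matrix $A$ of slots and jobs has consecutive ones in each column and is totally
unimodular. So the vector $u=(\frac12,\dots,\frac12)$ can be rounded in polynomial time to a $0/1$ vector $u'$ with
$\lfloor Au\rfloor\le Au'\le\lceil Au\rceil$, as in~\cite{GM26}. We call the signs $2u'-1$ \emph{balanced}.

Add a dummy label on which all $g_e$ vanish. Give it entries in $[0,1)$ so that the entries of each job sum to an
integer. Let $L=\lceil\log_2n\rceil$, and round all entries up or down to multiples of $2^{-L}$, preserving these
sums. This changes the sums in~(ii) by $O(1)$.

For $i=L,\dots,1$, stage $i$ turns multiples of $2^{-i}$ into multiples of $2^{-i+1}$. Let $S_i$ be one plus the
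value of $\sum_{e,j,\lambda}g_e(j,\lambda)a_{j\lambda}$ at the start of the stage, and let $Z=2^iS_i$. Each job has
an even number of entries that are odd multiples of $2^{-i}$. Pair them up. For each pair of labels $\lambda,\mu$,
let $J$ be the set of jobs for which these two are paired. We will choose a sign $\chi_j$ for each $j\in J$, add
$2^{-i}\chi_j$ to $a_{j\lambda}$, and subtract it from $a_{j\mu}$.

Let $v_j\in\mathbb{R}^\ell$ have coordinates $g_e(j,\lambda)-g_e(j,\mu)$. Both paired entries are at least $2^{-i}$,
so $\sum_{j\in J}\|v_j\|_1\le Z$. Sort $J$ by right endpoint and cut it into blocks, closing a block as soon as its
sum of $\|v_j\|_1$ reaches $Z^{1/3}$. There are at most $Z^{2/3}+1$ blocks, and each has sum at most $Z^{1/3}+\ell$.
Give each block balanced signs. Then go through the blocks in order. If the vector $\sum\chi_jv_j$ of a block has
positive inner product with the sum over all earlier blocks, reverse its signs.

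In any slot, the signs sum to at most the number of blocks in absolute value. The sum of $\chi_jv_j$ over the first
few blocks has squared Euclidean norm at most $(Z^{2/3}+1)(Z^{1/3}+\ell)^2$, and a partial block adds at most
$Z^{1/3}+\ell$ to the norm. Taking all pairs of labels together, stage $i$ changes each sum in~(ii) by
\[
O(2^{-i}Z^{2/3})=O(2^{-i/3}S_i^{2/3}).
\]
In particular, $S_{i-1}\le(1+O(2^{-i/3}))S_i$. Since $\sum_i2^{-i/3}$ converges, $S_i=O(S+1)$ for all $i$, and
summing over the stages gives~(ii). Throughout, zero entries stay zero, the dummy entries stay in $[0,1]$, and the
entries of each job keep their sum. This gives~(i).
\end{proof}

\subsection{Completing the scheme}

\begin{lemma}\label{lem:overtime}
An exact fractional schedule of size $m$ can be converted in polynomial time into at most
$(1+\varepsilon)m+O(m^{2/3})$ tracks of workload at most $1+\varepsilon$ that cover all jobs.
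\end{lemma}

\begin{proof}
Note that $m\ge1$. Apply Lemma~\ref{lem:round} to the plan, with the states as labels. For each $\sigma$ and
$i\ge1$, use the function $g_{\sigma,i}(j,\lambda)$ that equals $\pi_j(i)$ if $\lambda=\sigma$ and $0$ otherwise.
By~\eqref{eq:var}, we can take $S=Um$. The resulting vector is $O(m^{2/3})$-close to the plan and gives every job a
label. Now apply Lemma~\ref{lem:realize}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:overtime}]
Lemmas~\ref{lem:lp} and~\ref{lem:overtime} give $(1+\varepsilon)^2\OPT+O(\OPT^{2/3})$ tracks. This is at most
$(1+4\varepsilon)\OPT$ when $\OPT$ exceeds a constant, and Lemma~\ref{lem:few}(i) handles the remaining instances.
Rescaling $\varepsilon$ proves the first statement.

If all workloads are equal, we may assume that they are $1/s$ for an integer $s\le n$. For bounded $\OPT$,
Lemma~\ref{lem:few}(i) with error $1/(2n)$ gives an optimal schedule. Otherwise take the fractional schedule of
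Lemma~\ref{lem:lp}, and let $K=\lceil1/\varepsilon\rceil+1$. If $s<K$, then Lemma~\ref{lem:overtime} with error
$1/(2K)$ already produces tracks with at most $s$ jobs.

If $s\ge K$, number the jobs of each duty $C$. Replace $C$ by $K$ duties of weight $z_C/(K-1)$, each omitting one
residue class modulo $K$. The schedule stays exact and grows by a factor of at most $1+\varepsilon$. Each duty now
has at most $s-\lfloor s/K\rfloor\le(1-\frac1{2K})s$ jobs. We may thus multiply all workloads by $1+\frac1{2K}$ and
apply Lemma~\ref{lem:overtime} with error $1/(2K)$. The resulting tracks are duties for the original workloads, and
rescaling $\varepsilon$ again completes the proof.
\end{proof}

\section{A $3/2$-approximation algorithm}\label{sec:main}

This section proves Theorem~\ref{thm:main}. Fix an integer $K\ge10$, to be chosen at the end, and let $\eta=1/K$.
Hidden constants may depend on $K$.

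\subsection{A normal form}\label{sec:normal}

We want to split duties so that heads are small and tails can be exchanged between duties. This requires some spare
capacity for the tails, and a bounded number of patterns for the times at which heads leave their machines free. We
obtain both by shifting arguments in the sense of~\cite{HM85}.

\begin{lemma}[Normal form]\label{lem:normal}
There is a constant $H$, depending only on $K$, such that the following can be computed in polynomial time: an exact
fractional schedule $z$ of size $m\le(1+4\eta)\OPT$, a partition of the jobs of each of its duties $C$ into
$\head(C)$ and $\tail(C)$, and a set $F(C)$ of slots for each duty, with these properties.
\begin{enumerate}[(i)]
\item $|\head(C)|\le H$ and $w(\head(C))+(1+\eta)\,w(\tail(C))\le1$.
\item Neither the head nor the break of $C$ occupies a slot of $F(C)$. At most $H$ different sets occur as $F(C)$.
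\item Call a job of $\tail(C)$ \emph{stray} in $C$ if it occupies a slot outside $F(C)$. For each slot, the duties
that have a stray job occupying it have total weight at most $\eta m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with the schedule of Lemma~\ref{lem:lp} for error $\eta$. Rank the jobs of each duty $C$ by nonincreasing
workload. Replace $C$ by $K$ duties of weight $z_C/(K-1)$, where the $i$th omits the jobs of ranks
$i,i+K,i+2K,\dots$. Its head consists of its jobs of rank at most $K$, and its tail of the others. The job of rank
$i+sK$ is at least as heavy as each job of rank $(s+1)K+1,\dots,(s+2)K$. So the omitted workload is at least $\eta$
times the workload of the tail, and the workload inequality in~(i) holds. It continues to hold when jobs are removed
or moved from the tail to the head. The new schedule is exact. Call it $z$ again, and let $m_1$ be its size.

We now construct sets of slots $\emptyset=P_0\subseteq P_1\subseteq\dots\subseteq P_K$. Given $P_g$, let
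$\head_g(C)$ consist of $\head(C)$ and the jobs of $C$ that occupy a slot of $P_g$. It has at most $K+|P_g|$ jobs.
For every duty $C$, put mass $z_C$ on the first and on the last slot of its break and of each job of $\head_g(C)$.
The total mass is at most $2(K+|P_g|+1)m_1$. Scan the slots from left to right, and select a slot whenever the mass
accumulated since the last selection exceeds $\eta m_1$. Let $P_{g+1}$ consist of $P_g$ and the selected slots. Then
\[
|P_{g+1}|\le|P_g|+2K(K+|P_g|+1),
\]
so all these sets have bounded size. A \emph{$g$-cell} is a maximal sequence of consecutive slots outside $P_{g+1}$.
Each $g$-cell has received mass at most $\eta m_1$ in this step.

Replace each duty $C$ by duties $C_0,\dots,C_{K-1}$ of weight $z_C/(K-1)$ with the same break. The head of $C_g$ is
$\head_g(C)$. Its tail consists of the other jobs of $C$ that lie within a $g$-cell. Let $F(C_g)$ be the union of
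the $g$-cells that share no slot with its head or its break. Properties~(i) and~(ii) hold for a suitable $H$, and
the size is
\[
m=\frac{K}{K-1}\,m_1\le\frac{1+\eta}{(1-\eta)^2}\OPT\le(1+4\eta)\OPT .
\]

A stray job of $C_g$ lies in a $g$-cell that shares a slot with a head job or with the break. That interval does not
conflict with the stray job, so it does not cover the whole cell, and its first or last slot lies in the cell. For a
fixed slot and a fixed $g$, the duties $C_g$ with a stray job in that slot therefore have total weight at most
$\eta m_1/(K-1)$. Summing over $g$ gives~(iii).

A job of $C$ that is missing from $C_g$ occupies a slot of $P_{g+1}$ but none of $P_g$. This happens for at most one
$g$, so every job is still covered with weight at least $1$. Making the schedule exact, without changing the sets
$F(C)$, preserves (i)--(iii).
\end{proof}

\subsection{Sampling heads and pooling the remaining jobs}\label{sec:sampling}

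Take the schedule of Lemma~\ref{lem:normal}. Let $\delta=\min\{\eta^2,1/(4H)\}$, and fix a rational $\theta$ between
$\ln\frac32$ and $\ln\frac32+\eta$. A job is \emph{big} if its workload exceeds $1/2$. We distinguish three kinds of
duties and give each a sampling rate $\theta_C$.
\begin{itemize}
\item $C$ is \emph{loose} if $w(\tail(C))\ge\eta$. We set $\theta_C=0$.
\item $C$ is \emph{big} if it is not loose and contains a big job. This job is unique and lies in the head. We set
$\theta_C=1$.
\item $C$ is \emph{plain} otherwise. We set $\theta_C=\theta$.
\end{itemize}

The \emph{room} of $C$ is $1-w(\head(C))$. We apply linear grouping~\cite{FL81} to the rooms. For each set $F$,
consider the big and plain duties with $F(C)=F$, and let $M_F$ be the sum of $\theta_Cz_C$ over them. If $M_F>0$,
sort them by nonincreasing room and cut the list into $K$ \emph{groups}, each contributing $M_F/K$ to this sum. A
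duty is split into copies where necessary. There are at most $HK$ groups.

\paragraph*{The sample.}
Consider the following independent experiments. For each big job, one experiment selects at most one of the big
duties containing it, choosing $C$ with probability $z_C$. For each plain duty $C$, one experiment selects it with
probability $\theta z_C$. Thus every duty is selected with probability $\theta_Cz_C$. Each selected duty will get a
machine, carrying its head and its break. Let $Y_j=1$ if job $j$ lies in no selected head, and $Y_j=0$ otherwise.

\paragraph*{The pools.}
The jobs with $Y_j=1$ will be covered with the help of a bounded number of fractional schedules, which we call
\emph{pools}. Their duties are subsets of duties of $z$ and keep their breaks. Each pool has its own workloads, and
jobs that do not occur in it count as having workload zero there. For a plain duty, let $u$ and $v$ be its heaviest
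and second heaviest job, using placeholders of workload zero if it has fewer than two jobs.
\begin{itemize}
\item\textbf{The slack pool} contains each loose duty with weight $z_C$. It contains each big duty without its big
job, with weight $\frac38z_C$. For each plain duty, it contains $C\setminus\{u\}$ and $C\setminus\{v\}$, with weight
$\frac13z_C$ each. The workloads are multiplied by $1+\delta$.
\item\textbf{The pair pool} contains $\{u,v\}$ with weight $\frac13z_C$ for each plain duty. The workloads of its
jobs are replaced by $1/2$.
\item\textbf{The tail pool} of a group contains, for each duty $C$ of the group, the jobs of $\tail(C)$ that are not
stray, with weight $\theta_Cz_C$. The workloads are multiplied by $(1+\eta)/c$, where $c$ is the largest room in the
group. If $c=0$, they are all zero and stay so.
\end{itemize}

\begin{lemma}[Pools]\label{lem:pools}
Every member of a pool has workload at most $1$ in that pool. Conversely, let a track consist of jobs of a pool and
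have workload at most $1+\delta$ in that pool. Then its true workload is at most $1$, and at most $c$ in the case of
a tail pool.
\end{lemma}

\begin{proof}
For the slack pool, the converse is immediate, and it suffices to show that each member has true workload at most
$1-\delta$. A loose duty has workload at most $1-\eta^2$ by Lemma~\ref{lem:normal}(i). A big duty loses more than
$1/2$. A plain duty loses at least $w_v$, and if $w_v<\delta$, then already
$w(C)\le\frac12+H\delta+\eta\le1-\delta$. In the pair pool, both workload bounds amount to having at most two jobs,
and none of its jobs is big. For a tail pool, the claims follow from Lemma~\ref{lem:normal}(i) and $\delta\le\eta$.
\end{proof}

Compute the plan of each pool as in Section~\ref{sec:labels}, with its own workloads and with $\delta$ in place of
$\varepsilon$. Combine the plans into one vector $a$, whose labels are the pairs of a pool and a state. Add one more
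label $*$, and let $a_{j*}$ be the sum of $\theta_Cz_C$ over the duties in which $j$ is stray. By
Lemma~\ref{lem:normal}(iii), and because $\theta_C=0$ for loose duties,
\begin{equation}\label{eq:stray}
\sum_{j:\,l_j\le t<r_j}a_{j*}\le\eta m\quad\text{for all }t,\qquad\sum_jw_ja_{j*}\le\eta m .
\end{equation}
Let $b_j=\sum_\lambda a_{j\lambda}$. The next lemma says that, on average, the labels provide enough space for the
jobs that the sample misses.

\begin{lemma}[Coverage]\label{lem:coverage}
Every job satisfies $\E Y_j\le b_j$.
\end{lemma}

\begin{proof}
If $j$ is big, both sides equal the total weight of the loose duties containing $j$. Suppose that $j$ is not big.
For a duty $C\ni j$, let $\theta_{C,j}=\theta_C$ if $j\in\head(C)$, and $\theta_{C,j}=0$ otherwise. Through the slack
and pair pools, $C$ contributes $z_C$, $\frac38z_C$, or $\frac23z_C$ to $b_j$ when it is loose, big, or plain,
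respectively. In each case this is at least $e^{-\theta_C}z_C$. If $j\in\tail(C)$, then $C$ contributes a further
$\theta_Cz_C$ through a tail pool or the label $*$, and $\theta_C+e^{-\theta_C}\ge1$. Since $\sum_{C\ni j}z_C=1$,
convexity and the independence of the experiments give
\[
b_j\ge\sum_{C\ni j}z_C\,e^{-\theta_{C,j}}\ge\exp\Bigl(-\sum_{C\ni j}z_C\,\theta_{C,j}\Bigr)\ge\E Y_j .\qedhere
\]
\end{proof}

Given an outcome of positive probability, we adjust $a$ to it by setting
\[
\hat a_{j\lambda}=a_{j\lambda}+\frac{a_{j\lambda}}{b_j}\,(Y_j-\E Y_j).
\]
If $b_j=0$, then $Y_j=0$ by Lemma~\ref{lem:coverage}, and we read the fraction as $0$. By the same lemma, $\hat a$ is
nonnegative and
\begin{equation}\label{eq:rowsum}
\sum_\lambda\hat a_{j\lambda}=b_j-\E Y_j+Y_j\ge Y_j .
\end{equation}
By the \emph{monitored quantities} we mean the quantities~\eqref{eq:stats} of all pools and the left-hand sides
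in~\eqref{eq:stray}.

\begin{lemma}[A typical sample]\label{lem:sample}
An outcome of positive probability with the following properties can be computed deterministically in polynomial
time.
\begin{enumerate}[(i)]
\item The number of selected duties in each group is within $O(m^{2/3})$ of its mean.
\item Replacing $a$ by $\hat a$ changes each monitored quantity by $O(m^{2/3})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Number the jobs in order of left endpoint or in order of right endpoint. For coefficients $\alpha_j\in[0,1]$,
consider the sequence
\[
Q_s=\sum_{j\le s}\alpha_j(1-Y_j),\qquad s=0,\dots,n .
\]
The change in each monitored quantity is a term $\E Q_s-Q_s$ or a difference of two such terms. The coefficients are
$a_{j\lambda}/b_j$, possibly multiplied by $\pi_j(i)$ or $w_j$. They do not depend on $t$, so only $O(1)$ sequences
are involved.

Each experiment selects at most one head, a head has at most $H$ jobs, and at most $m$ heads are selected in
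expectation. Hence $\E Q_n\le Hm$. Let $Q_s^{(e)}$ be the value of $Q_s$ when the result of experiment $e$ is
ignored. The Efron--Stein inequality~\cite[Theorem~3.1]{BLM13} gives
\[
\Var Q_s\le\sum_e\E\bigl[(Q_s-Q_s^{(e)})^2\bigr]\le H^2m .
\]
The means $\E Q_s$ are nondecreasing and grow by at most $1$ in each step. So for each sequence we can choose
$O(m^{1/3})$ indices, including $0$ and $n$, such that the mean grows by $O(m^{2/3})$ from one chosen index to the
next.

Let $\Psi$ be the sum of $(Q_s-\E Q_s)^2$ over all sequences and their chosen indices, plus the sum of the squared
deviations of the counts in~(i). Each count is a sum of independent indicators and has variance at most $m$. Thus
$\E\Psi=O(m^{4/3})$. The conditional expectation of $\Psi$, given the results of some experiments, can be computed in
polynomial time, because $\E[Y_jY_{j'}]$ is a product with one factor per experiment. The method of conditional
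expectations therefore finds an outcome with $\Psi=O(m^{4/3})$. In it, all deviations that occur in $\Psi$ are
$O(m^{2/3})$. Since both $Q_s$ and $\E Q_s$ are nondecreasing in $s$, this bound extends to all indices.
\end{proof}

\subsection{Assembling the schedule}\label{sec:assemble}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the outcome of Lemma~\ref{lem:sample}, and round $\hat a$ to an integral vector $a'$ by Lemma~\ref{lem:round}.
We use the functions $g_{\sigma,i}$ from the proof of Lemma~\ref{lem:overtime} for each pool. We add one function
that equals $w_j$ on the label $*$ and vanishes elsewhere. There are $O(1)$ labels and functions. The pools have
total size at most $2m$, so $S=O(m)$ by~\eqref{eq:var}, \eqref{eq:stray}, and Lemma~\ref{lem:sample}(ii).

All monitored quantities of $a'$ are then within $O(m^{2/3})$ of those of $a$, and $a'$ vanishes wherever $a$ does.
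By~\eqref{eq:rowsum}, every job outside the selected heads has at least one label in $a'$. Apply
Lemma~\ref{lem:realize} with error $\delta$ to each pool and its part of $a'$. A pool of size $M$ yields at most
$(1+\delta)M+O(m^{2/3})$ tracks, and these are duties by Lemma~\ref{lem:pools}. We now count the machines.

\emph{Heads, slack pool, and pair pool.} There are $\sum_C\theta_Cz_C+O(m^{2/3})$ selected heads. Consider the total
contribution of a duty $C$ to this sum and to the sizes of the two pools. It is $z_C$ if $C$ is loose,
$\frac{11}8z_C$ if $C$ is big, and $(\theta+1)z_C$ if $C$ is plain. We have $\theta>\frac38$, and the two pools have
total size at most $m$. So this part needs at most $(1+\theta+\delta)m+O(m^{2/3})$ machines.

\emph{Tail pools.} Fix a set $F$, and number its groups $1,\dots,K$ in sorted order. A duty produced from the tail
pool of group $i\ge2$ can be added to the machine of any selected head of group $i-1$. Indeed, its jobs occupy only
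slots of $F$, so they conflict with neither that head nor its break. Its workload is at most the largest room in
group $i$, which is at most every room in group $i-1$. We add at most one such duty to each head.

By Lemma~\ref{lem:sample}(i), group $i-1$ has at least $M_F/K-O(m^{2/3})$ selected heads. So at most
$\delta M_F/K+O(m^{2/3})$ duties from group $i$ are left over. These get machines of their own, as do all duties from
group $1$. Since $\sum_FM_F\le m$, this adds at most $(\eta+\delta)m+O(m^{2/3})$ machines.

\emph{Jobs with label $*$.} By~\eqref{eq:stray}, their depth and their workload are both at most
$\eta m+O(m^{2/3})$. Observation~\ref{obs:crude} covers them with $4\eta m+O(m^{2/3})$ machines.

All jobs are now covered by duties. Removing repeated jobs gives a feasible schedule on at most
\[
(1+\theta+7\eta)\,m+O(m^{2/3})\le\bigl(1+\ln\tfrac32+8\eta\bigr)(1+4\eta)\OPT+O(\OPT^{2/3})
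\]
machines. We may assume that $\varepsilon\le0.09$, so that $1+\ln\frac32+\varepsilon<\frac32$. Choose $K$ so large
that the coefficient of $\OPT$ above is less than $1+\ln\frac32+\varepsilon$. Then there is a constant $k_0$ such
that, for $\OPT>k_0$, the schedule uses at most $(1+\ln\frac32+\varepsilon)\OPT$ machines. For $\OPT\le k_0$,
Lemma~\ref{lem:few}(ii) gives a schedule on at most $\min\{\OPT+2,\frac32\OPT\}$ machines. The algorithm runs both
procedures and returns the best feasible schedule found.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Unless $\mathrm{P}=\mathrm{NP}$, the best polynomial-time ratio for fixed-interval scheduling under a workload limit
is $3/2$, and a mandatory break does not change it. With an arbitrarily small fixed fraction of overtime, the ratio
drops to $1+\varepsilon$.

We leave three questions. First, the best asymptotic ratio lies between $1+\gamma$ and $1+\ln\frac32$, and we have
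not determined it. Our asymptotic lower bound uses workloads that differ from the job lengths, so it does not cover
the working-time problem. Second, the enumeration in Lemma~\ref{lem:few} gives a polynomial of very large degree, and
a practical algorithm with ratio $3/2$ would need a different treatment of small instances. Finally, we do not know
whether the ratio $3/2$ can be kept when the time between the first and the last job of a machine is limited as well.

\end{document}
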